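\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\id}{\hat I}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Pav}{\overline{\mathcal{P}}}
\newcommand{\Pim}{\hat\Pi_m}
\newcommand{\Pin}{\hat\Pi_n}

\begin{document}

\title{Optimal past quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The past quantum state $\Xi(t)=(\rho(t),E(t))$ [S.~Gammelmark,
B.~Julsgaard, and K.~M{\o}lmer, Phys.~Rev.~Lett.~{\bf 111}, 160401
(2013)] predicts the hidden outcome of a measurement at time $t$ better
than the density matrix $\rho(t)$. We determine how much better it can
be when the measured observable is disclosed only after the probing has
ended. We construct a stationary homodyne monitoring of a system and an
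entangled memory for which $\Xi(t)$ yields the outcome of \emph{every}
projective yes/no measurement, in \emph{any} finite dimension, with
probability at least $1/2+1/\sqrt{2\pi}\simeq 89.9\%$ under ideal
detection. In large dimension no preparation, dynamics or detection can
guarantee more, the optimum without a memory is
$1/2+1/(2\sqrt{\pi})\simeq 78.2\%$, and $\rho(t)$ alone guarantees only
$50\%$. The same monitoring is asymptotically optimal for any fixed
number of outcomes of equal rank. We also find the leading behavior of
the optimum for non-degenerate measurements, and an attainable
uncertainty relation for any finite list of past yes/no measurements.
\end{abstract}

\maketitle

What can be said about the outcome of a quantum measurement depends on
the data at hand. The density matrix $\rho(t)$ of a monitored system
summarizes the data recorded before time $t$ \cite{WM}, and its
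predictions are limited by uncertainty relations. Gammelmark, Julsgaard
and M{\o}lmer showed that the data recorded afterwards are summarized by
an effect matrix $E(t)$, and that the \emph{past quantum state}
$\Xi(t)=(\rho(t),E(t))$ gives better guesses for an outcome which was
obtained at $t$ and kept secret \cite{GJM}. Their theory takes the
probing as given, and the size of the gain was illustrated by
simulations. For special lists of observables, suitable probing removes
all uncertainty \cite{VAA}, but for generic lists it does not \cite{RW}.
In this article we optimize over all ways of probing the system while
leaving the past measurement arbitrary. This answers two questions: Can
one fixed monitoring scheme reveal the outcome of any measurement that
someone else chooses to make? How often must the best such scheme fail?

Consider a system of dimension $d$, possibly entangled with a quantum
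memory of any size. At time $t$ another observer measures the system
with projectors $\hat\Pi_1,\dots,\hat\Pi_k$, which transforms the joint
state as $\rho\mapsto\Pim\rho\Pim$, and hides the result $m$. We probe
system and memory until time $T$ and keep only the classical record $y$.
The projectors are then announced, and we must guess $m$. A
\emph{scheme} is any choice of preparation, dynamics and detection,
feedback included, made without knowledge of the projectors. According
to Ref.~\cite{GJM}, the probability of $m$ given the record is
\begin{equation}
\label{eq:pp}
 p_{\rm p}(m)=\frac{\Tr(\Pim\rho\,\Pim E_y)}{\sum_n\Tr(\Pin\rho\,\Pin E_y)} .
\end{equation}
With the normalization $\sum_yE_y=\id$, the most likely outcome is the
correct one with probability
\begin{equation}
\label{eq:P}
 \Pg=\sum_y\max_m\Tr(\Pim\rho\,\Pim E_y),
\end{equation}
averaged over the earlier record if $\rho$ depends on it. Since
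Eq.~(\ref{eq:pp}) is the Bayesian posterior, no other use of the record
does better.

We call a measurement \emph{balanced} if all $k$ projectors have rank
$d/k$, and we write $\Pav$ for the average of $\Pg$ over balanced
measurements in a uniformly (Haar) random basis. The value of $\Pg$ that
a scheme guarantees for all $k$-outcome measurements cannot exceed its
$\Pav$. Without later probing $\Pav\le 1/k+1/\sqrt{d+1}$, so for a large
system $\rho(t)$ guarantees no more than a blind guess.

Our main result is that the past quantum state escapes this loss, to an
extent that can be found exactly. Let $g_1,\dots,g_k$ be independent
standard normal variables with arithmetic mean $\bar g$, let $\Ex$
denote expectation, and define
\begin{equation}
\label{eq:Ck}
 C_k=\frac1k\,\Ex\max_m\Big(\frac1{\sqrt k}+g_m-\bar g\Big)^2 .
\end{equation}
In particular $C_2=1/2+1/\sqrt{2\pi}$. In the Supplementary Information
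we prove the following. \emph{For every $d$ there is a single scheme for
which}
\begin{equation}
\label{eq:main1}
\begin{aligned}
 \Pg&\ge C_2&&\textit{for all yes/no measurements,}\\
 \Pg&= C_k&&\textit{for all balanced measurements.}
\end{aligned}
\end{equation}
\emph{Conversely, whenever $k$ divides $d$, every scheme obeys}
\begin{equation}
\label{eq:main2}
 \sqrt{\Pav}\le\sqrt{C_k}+3\sqrt{k/d}.
\end{equation}
Thus $C_2\simeq0.899$ is the largest success probability that can be
promised for all yes/no measurements in all dimensions, and $C_k$ is the
corresponding constant for balanced measurements with $k$ outcomes. The
bound (\ref{eq:main2}) allows arbitrary memories and does not assume
Markovian dynamics.

The optimum is reached by continuous homodyne monitoring of the kind
treated in Ref.~\cite{GJM}. Let the memory have dimension $d$, let
$\ket\Psi$ be maximally entangled, and let $\hat\Lambda_\alpha$,
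$\alpha=1,\dots,d^2-1$, be traceless Hermitian system operators with
$\Tr(\hat\Lambda_\alpha\hat\Lambda_\beta)=d\,\delta_{\alpha\beta}$. For
qubits they may be the products of Pauli operators. Together with
$\ket\Psi$, the states $\ket\alpha=\hat\Lambda_\alpha\ket\Psi$ form an
orthonormal basis. We let each of them decay to $\ket\Psi$ through its
own Lindblad operator,
\begin{equation}
\label{eq:c}
 \hat c_\alpha=\sqrt\gamma\,\ket\Psi\bra\alpha ,
\end{equation}
and we record the homodyne signals $dY_\alpha$ with efficiency $\eta$.
There is no Hamiltonian. The forward state rests in the dark state,
$\rho(t)=\ket\Psi\bra\Psi$, and the backward equation has the exact
solution
\begin{equation}
\label{eq:E}
 E(t)=\ket\Phi\bra\Phi+(1-\lambda)\big(\id-\ket\Psi\bra\Psi\big),
\end{equation}
where $\lambda=\eta(1-e^{-\gamma(T-t)})$, $\ket\Phi=(\id+\hat W)\ket\Psi$,
$\hat W=\sum_\alpha w_\alpha\hat\Lambda_\alpha$, and
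\begin{equation}
\label{eq:w}
 w_\alpha=\sqrt{\eta\gamma}\int_t^Te^{-\gamma(t'-t)/2}\,dY_\alpha(t').
\end{equation}
For a yes/no observable $\hat S=\hat\Pi_+-\hat\Pi_-$, the best guess is
the sign of the weak value $\Tr[(\id+\hat W)\hat S]/d$, and it is right
with probability
\begin{equation}
\label{eq:eta}
 \Pg\ge\frac12+\sqrt{\frac{\lambda}{2\pi}} .
\end{equation}
Equation (\ref{eq:main1}) is the ideal case $\lambda=1$, which is
approached exponentially in $T-t$ for $\eta=1$. Since the monitoring is
stationary, the time of the measurement may also be withheld until the
end.

The same constant governs unsharp and weak measurements of $\hat S$. For
the operators
$\hat\Omega_\pm=(\cos\theta\,\id\pm\sin\theta\,\hat S)/\sqrt2$ with
$0\le\theta\le\pi/4$, the difference
$\hat\Omega_+\rho\hat\Omega_+-\hat\Omega_-\rho\hat\Omega_-$ equals
$\sin2\theta\,(\hat S\rho+\rho\hat S)/2$. In every scheme, $\Pg-1/2$ is
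therefore just multiplied by $\sin2\theta$.

\begin{table}[t]
\caption{Best success probability that a single scheme can guarantee for
all measurements in a class, as $d\to\infty$ through multiples of $k$.
The last two rows give leading terms, with relative errors that vanish
for $k\to\infty$ (taken after $d\to\infty$) and for $d\to\infty$,
respectively. Each entry is proved both as an upper and as a lower
bound.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 Measurement & $\rho$ & $\Xi$, no memory & $\Xi$, memory\\
\hline
 yes/no & $\frac12$ & $\frac12+\frac1{2\sqrt\pi}$ & $\frac12+\frac1{\sqrt{2\pi}}$\\[3pt]
 $k$ outcomes & $\frac1k$ & $\frac{\ln k}{k}$ & $\frac{2\ln k}{k}$\\[3pt]
 non-degenerate & $\frac{\ln d}{d}$ & $\frac{(\ln d)^2}{4d}$ & $\frac{(\ln d)^2}{d}$
\end{tabular}
\end{ruledtabular}
\end{table}

If no memory is available, we take for $\ket\Psi$ any state of the
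system itself and detect the decay into it by heterodyning. This
replaces $\lambda$ by $\lambda/2$ in Eq.~(\ref{eq:eta}), and for
$\lambda=1$ it is again optimal in large dimension. The memory is thus
worth exactly a factor of two in detector efficiency: for $\lambda>1/2$
and large $d$, the scheme (\ref{eq:c}) guarantees more than any scheme
without entanglement. Table~\ref{tab} collects these results and those
for measurements with many outcomes. In each row the past quantum state
improves on $\rho(t)$ by an amount that we determine to leading order.

The observer may instead be known to choose from a finite list of yes/no
observables $\hat S_1,\dots,\hat S_n$, with probabilities $q_i>0$. This
problem has an exact solution in every dimension. Let $\sigma$ be the
reduced state of the system at $t$, let $s_i=\Tr(\sigma\hat S_i)$, and
let $\pi$ be any distribution of classical signs
$x\in\{\pm1\}^n$, with means $\bar x_i$. Form the weighted covariance
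matrices
\begin{equation}
\begin{aligned}
 A_{ij}&=\sqrt{q_iq_j}\,\big[\Tr(\sigma\hat S_i\hat S_j)-s_is_j\big],\\
 B_{ij}&=\sqrt{q_iq_j}\,\big[\Ex_\pi(x_ix_j)-\bar x_i\bar x_j\big].
\end{aligned}
\end{equation}
Then the average success probability obeys
\begin{equation}
\label{eq:UR}
 4(1-\Pg)\ge\min_\pi\Big[\sum_iq_i(s_i-\bar x_i)^2+d_{\rm B}^2(A,B)\Big],
\end{equation}
where $d_{\rm B}^2(A,B)=\Tr A+\Tr B-2\Tr\sqrt{A^{1/2}BA^{1/2}}$ is the
squared Bures distance. For every $\sigma$ some scheme attains equality,
and it needs no memory if $\sigma$ is pure. Reference~\cite{GJM} notes
that past outcomes need not obey Heisenberg's relation. Equation
(\ref{eq:UR}) is a relation that they do obey: the unavoidable error is
the distance of the quantum moments from those of classical signs.

Our guessing game is the ``mean king's problem'' \cite{VAA,EA} with the
restriction on the king's choice removed. Earlier work gave error-free
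solutions for mutually unbiased bases \cite{EA,KTO} and for certain
degenerate observables \cite{Mermin}, and studied the success
probability for unbiased bases without a memory \cite{Aravind}. Closest
to ours is the work of Reimpell and Werner \cite{RW}, who tied
error-free guessing of given bases to the existence of a classical joint
distribution. For yes/no measurements, Eq.~(\ref{eq:UR}) extends their
criterion to the exact error when no such distribution exists. Its left
side is also Ozawa's mean squared error \cite{Ozawa} for a joint
measurement with values $\pm1$, for which Branciard found tight relations
between two observables \cite{Branciard}. For oscillators, retrodiction
of all quadratures has been analyzed \cite{BA,KM} and recently observed
below the standard quantum limit \cite{Li}, and retrodiction has been
proposed as a witness of entanglement \cite{PM}. Theories of smoothed
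states \cite{GW,Laverick} address a different question, namely which
density matrix to assign for a given probing.

That some advantage survives in large dimension can be anticipated from
the fact that a fixed random measurement distinguishes any two pure
states with a dimension-independent bias \cite{MWW}. Applied to the two
states $\hat\Pi_\pm\ket\Psi$, this idea guarantees $75\%$. Our lower
bound uses instead the Gaussian rounding behind the little Grothendieck
inequality, whose constant $\sqrt{2/\pi}$ \cite{Pisier} equals $2C_2-1$.
The new results are the optimal values, the converse bounds for all
schemes, and their realization by stationary monitoring.

Some questions remain open. We have not found the exact optimum over all
measurements at a given finite $d$. For $k\ge3$, the optimum for unequal
ranks and the optimum without a memory are obtained only to leading
order in $k$. Finally, the scheme (\ref{eq:c}) uses $d^2-1$ detectors,
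and it would be useful to know how much of its performance can be kept
with far fewer.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Information}\end{center}

This note proves the statements of the main text. We first solve the
backward equation for the monitoring scheme and compute its success
probability. We then show that no scheme does better, by combining two
sum rules, a Gaussian approximation for random projectors, and a
concavity property. The remaining entries of Table~\ref{tab} follow, and
we end with the relation between past outcomes and classical random
signs. We write $\|X\|^2=\Tr(X^\dagger X)$. The variables $g$, $g_m$ are
independent standard normal, and the $z_m$ are independent complex
normal with $\Ex|z_m|^2=1$. We use the standard facts
\begin{equation}
 \mu_k\equiv\Ex\max_{m\le k}g_m^2\sim2\ln k,\qquad
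 \nu_k\equiv\Ex\max_{m\le k}|z_m|^2=\sum_{j=1}^k\frac1j\sim\ln k .
\end{equation}

\section*{The effect matrix for monitored decay}

With $dE=E(t-dt)-E(t)$ and $E(T)=\id$, the backward equation of
Ref.~\cite{GJM} is
\begin{equation}
 dE=\sum_\alpha\Big[\big(\hat c_\alpha^\dagger E\hat c_\alpha
 -\tfrac12\{\hat c_\alpha^\dagger\hat c_\alpha,E\}\big)dt
 +\sqrt\eta\,\big(\hat c_\alpha^\dagger E+E\hat c_\alpha\big)dY_\alpha\Big].
\end{equation}
In this linear form, $\Tr(\rho E)$ is the probability density of the
record relative to independent Wiener processes $Y_\alpha$ \cite{WM}.
The sum over $y$ in Eq.~(\ref{eq:P}) is therefore an average over the
Wiener measure. The following calculation is a multichannel version of
the known solution for homodyne detection of a decaying mode
\cite{Wiseman96}. Let the index $0$ denote $\ket\Psi$. Inserting
Eq.~(\ref{eq:c}) gives $dE_{00}=0$, so $E_{00}=1$, and
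\begin{align}
 dE_{\alpha0}&=-\tfrac\gamma2E_{\alpha0}\,dt+\sqrt{\eta\gamma}\,dY_\alpha,\\
 dE_{\alpha\beta}&=\gamma(\delta_{\alpha\beta}-E_{\alpha\beta})\,dt
 +\sqrt{\eta\gamma}\,(E_{0\beta}\,dY_\alpha+E_{\alpha0}\,dY_\beta).
\end{align}
The first equation gives $E_{\alpha0}=w_\alpha$ of Eq.~(\ref{eq:w}).
Under the Wiener measure the $w_\alpha$ are independent, centered and
normal with variance $\lambda$. By It\^o's rule,
$N_{\alpha\beta}=E_{\alpha\beta}-w_\alpha w_\beta$ obeys
$dN_{\alpha\beta}=\gamma[(1-\eta)\delta_{\alpha\beta}-N_{\alpha\beta}]dt$,
with final value $\delta_{\alpha\beta}$. Hence
$N_{\alpha\beta}=(1-\lambda)\delta_{\alpha\beta}$, which is
Eq.~(\ref{eq:E}).

Put $p_m=\bra\Psi\Pim\ket\Psi=\Tr\,\Pim/d$. Then
\begin{equation}
\label{eq:joint}
 \Tr(\Pim\rho\,\Pim E)=a_m^2+(1-\lambda)p_m(1-p_m),\qquad
 a_m=\bra\Phi\Pim\ket\Psi=p_m+\frac1d\Tr(\hat W\Pim).
\end{equation}
The $a_m$ are real and jointly normal. Since $\id$ and the
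$\hat\Lambda_\alpha$ are an orthogonal operator basis, their covariance
is $\lambda(p_m\delta_{mn}-p_mp_n)$. In distribution, therefore,
\begin{equation}
\label{eq:a}
 a_m=p_m+\sqrt\lambda\,\big(\sqrt{p_m}\,g_m-p_mg_0\big),\qquad
 g_0=\sum_n\sqrt{p_n}\,g_n .
\end{equation}
The dimension has dropped out. For $\lambda=1$ and $p_m=1/k$ we get
$\Pg=\Ex\max_ma_m^2=C_k$, the second line of Eq.~(\ref{eq:main1}).

For two outcomes $a_++a_-=1$, so the two densities (\ref{eq:joint})
differ by $a_+-a_-=\Tr[(\id+\hat W)\hat S]/d$. With $s=p_+-p_-$, which
we may take to be non-negative,
\begin{equation}
\label{eq:bias}
 2\Pg-1=\Ex\big|s+\sqrt{\lambda(1-s^2)}\,g\big|\ge\sqrt\lambda\,f(s),
 \qquad f(s)=\Ex\big|s+\sqrt{1-s^2}\,g\big| .
\end{equation}
Here we used that the mean modulus of a normal variable increases with
the modulus of its mean. Let $\mathcal N$ be the standard normal density
and $u=s/\sqrt{1-s^2}$. Differentiation gives
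\begin{equation}
 f'(s)=\int_{-u}^u\mathcal N(v)\,dv-2u\,\mathcal N(u)\ge0 .
\end{equation}
Thus $f(s)\ge f(0)=\sqrt{2/\pi}$. This proves Eq.~(\ref{eq:eta}) and the
first line of Eq.~(\ref{eq:main1}).

The same scheme handles $k$ outcomes of any ranks. Take $\lambda=1$ and
write $a_m=\sqrt{p_m}\,g_m+p_m(1-g_0)$. The function
$\Ex\max_mp_mg_m^2$ is convex and symmetric in the $p_m$, so it is at
least $\mu_k/k$. The triangle inequality in $L^2$ then gives
$\sqrt\Pg\ge\sqrt{\mu_k/k}-\sqrt2\max_mp_m$. Also $\Pg\ge\max_mp_m$.
Using the first bound when $\max_mp_m\le\mu_k/k$ and the second
otherwise, we find for every $k$-outcome measurement
\begin{equation}
\label{eq:unbal}
 \sqrt\Pg\ge\sqrt{\mu_k/k}-\sqrt2\,\mu_k/k .
\end{equation}

\section*{Sum rules for arbitrary probing}

Whatever happens after $t$, the record is described by positive
operators $E_y$ on system and memory with $\sum_yE_y=\id$. Any
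environment correlated with the system is counted as part of the memory.
It suffices to bound $\Pav$ for each earlier record. The maximum of a
sum is at most the sum of the maxima, so $\Pg$ can only grow when we
decompose $\rho$ and the $E_y$ into terms of rank one. We may thus
assume $\rho=\ket\Psi\bra\Psi$, now with arbitrary $\ket\Psi$, and
$E_y=\ket{\Phi_y}\bra{\Phi_y}$. The memory may be restricted to the
support of $\ket\Psi$, and for continuous records the sums below are
integrals.

Define the system operators $X_y=\Tr_{\rm mem}\ket\Psi\bra{\Phi_y}$, so
that $\Pg=\sum_y\max_m|\Tr(X_y\Pim)|^2$. For any system operator
$\hat O$, completeness gives
$\sum_y|\Tr(X_y\hat O)|^2=\bra\Psi\hat O^\dagger\hat O\ket\Psi$. Taking
$\hat O=\id$, and then summing over the matrix units
$\hat O=\ket i\bra j$, we obtain
\begin{equation}
 \sum_y|\Tr X_y|^2=1,\qquad\sum_y\|X_y\|^2=d .
\end{equation}
Write $X_y=X_y'+iX_y''$ with Hermitian $X_y'$ and $X_y''$. Then
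$|\Tr(X_y\Pim)|^2=[\Tr(X_y'\Pim)]^2+[\Tr(X_y''\Pim)]^2$, and we may
again maximize the two terms separately. We label all these Hermitian
operators by $j$ and write them as $\kappa_j\id/d+H_j$ with $H_j$
traceless. With $r_j^2=d\|H_j\|^2/(d^2-1)$, every scheme obeys, for
balanced measurements,
\begin{equation}
\label{eq:sum}
 \Pg\le\sum_j\max_m\Big[\frac{\kappa_j}k+\Tr(H_j\Pim)\Big]^2,
 \qquad\sum_j\kappa_j^2=\sum_jr_j^2=1 .
\end{equation}

\section*{Gaussian statistics of random projectors}

Fix a traceless Hermitian $H\neq0$ and put $r^2=d\|H\|^2/(d^2-1)$. Let
$\Pim=\hat U\Pim^0\hat U^\dagger$ be balanced, with $\hat U$ Haar
distributed, and let $Z_m=\Tr(H\Pim)$. The vector $Z$ is centered and
lies in the hyperplane $\sum_mZ_m=0$. By Schur's lemma its covariance is
$(r^2/k)(\delta_{mn}-1/k)$, the same as that of
$G_m=r(g_m-\bar g)/\sqrt k$. We show that $Z$ and $G$ can be realized on
one probability space with
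\begin{equation}
\label{eq:couple}
 \Ex\sum_m(Z_m-G_m)^2\le\frac{9k}d\,r^2 .
\end{equation}
This holds for every $H$, which is what allows us to treat every scheme.

We apply Stein's method to eigenfunctions of the Laplacian, an idea due
to Meckes \cite{Meckes}, and we use the following inequality of Ledoux,
Nourdin and Peccati \cite{LNP}. Suppose that a centered random vector
$V$ and a random matrix $\tau$ satisfy
$\Ex[V\phi(V)]=\Ex[\tau\nabla\phi(V)]$ for all smooth test functions
$\phi$. Then $V$ can be coupled to a standard normal vector with mean
squared distance at most $\Ex\|\tau-\id\|^2$.

Let $\hat L_\beta$ be an orthonormal basis of the Hermitian matrices,
and let $\partial_\beta$ be the derivative along
$\hat U\mapsto e^{i\epsilon\hat L_\beta}\hat U$, so that
$\partial_\beta\Pim=i[\hat L_\beta,\Pim]$. From
$\sum_\beta\hat L_\beta\hat O\hat L_\beta=\id\,\Tr\,\hat O$ and
$\partial_\beta Z_m=\Tr(\hat L_\beta\,i[\Pim,H])$ we get
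\begin{equation}
 \sum_\beta\partial_\beta^2Z_m=-2dZ_m,\qquad
 \sum_\beta\partial_\beta Z_m\,\partial_\beta Z_n=2K_{mn},\qquad
 K_{mn}=\delta_{mn}\Tr(\Pim H^2)-\Tr(\Pim H\Pin H).
\end{equation}
Integration by parts with the Haar measure yields
$\Ex[Z\phi(Z)]=\Ex[(K/d)\nabla\phi(Z)]$. The rows of $K$ sum to zero,
and linear $\phi$ shows that $\Ex K/d$ is the covariance of $Z$. The
quoted inequality, applied to $V=\sqrt k\,Z/r$ within the hyperplane,
gives
\begin{equation}
\label{eq:stein}
 \Ex\sum_m(Z_m-G_m)^2\le\frac k{r^2d^2}\sum_{m,n}\mathrm{Var}\,K_{mn}.
\end{equation}

To bound the variances we use the Poincar\'e inequality
$\mathrm{Var}\,\phi\le(2d)^{-1}\Ex\sum_\beta(\partial_\beta\phi)^2$ for
functions of $\hat U$ that do not depend on its global phase. It holds
because the eigenvalues of $-\sum_\beta\partial_\beta^2$ on such
functions are $\sum_i\ell_i^2+\sum_{i<j}(\ell_i-\ell_j)$, with integers
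$\ell_1\ge\dots\ge\ell_d$ of zero sum. For $\ell\ne0$ this is at least
$2+2(d-1)=2d$. We also need, for Hermitian $\hat O$,
\begin{equation}
 \sum_m\|[\Pim,\hat O]\|^2=2\|\hat O\|^2-2\sum_m\|\Pim\hat O\Pim\|^2\le2\|\hat O\|^2 .
\end{equation}
The gradient of $\Tr(\Pim H^2)$ is $i[\Pim,H^2]$, so these $k$ variances
sum to at most $\|H^2\|^2/d\le\|H\|^4/d$. The gradient of
$\Tr(\Pim H\Pin H)$ is $i[\Pim,H\Pin H]+i[\Pin,H\Pim H]$. The squared
norms of these gradients sum to at most
\begin{equation}
 4\sum_{m,n}\|[\Pim,H\Pin H]\|^2\le8\sum_n\|H\Pin H\|^2
 =8\sum_n\|\Pin H^2\Pin\|^2\le8\|H\|^4,
\end{equation}
so these $k^2$ variances sum to at most $4\|H\|^4/d$. By the triangle
inequality,
$\sum_{m,n}\mathrm{Var}\,K_{mn}\le(1+2)^2\|H\|^4/d\le9r^4d$. Inserting
this in Eq.~(\ref{eq:stein}) proves Eq.~(\ref{eq:couple}).

\section*{Optimality of the homodyne scheme}

After the Gaussian approximation, a scheme is specified only by the
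pairs $(\kappa_j,r_j)$. We now show that it is best to keep
$\kappa_j^2/r_j^2$ equal to one. Define the even function
\begin{equation}
 F(a)=\Ex\max_m(a+g_m-\bar g)^2,\qquad C_k=F(1/\sqrt k)/k .
\end{equation}
We claim that $F(\sqrt u)$ is concave in $u\ge0$.

Let $R=\max_mg_m-\min_mg_m$ and
$D=(\max_mg_m+\min_mg_m)/2-\bar g$. Then
$\max_m|a+g_m-\bar g|=R/2+|a+D|$. Since $\Ex D=0$,
\begin{equation}
\label{eq:F}
 F(a)=a^2+\Ex\big(R^2/4+D^2\big)+\Ex\big(R\,|a+D|\big).
\end{equation}
For $k=2$ we have $D=0$ and the claim is immediate. For $k\ge3$,
condition on $R$ and on the indices of the largest and the smallest
$g_m$, say $1$ and $2$. The variables $v_m=g_m-(g_1+g_2)/2$, $m\ge3$,
then range over the cube $|v_m|\le R/2$ with a density proportional to
\begin{equation}
 \exp\Big[-\frac12\sum_{m\ge3}v_m^2+\frac1{2k}\Big(\sum_{m\ge3}v_m\Big)^2\Big].
\end{equation}
This density is even and log-concave. Marginals of log-concave densities
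are log-concave \cite{Prekopa}, so $D=-\sum_{m\ge3}v_m/k$ has an even
conditional density which does not increase with $|D|$. It follows that
\begin{equation}
 \frac{d}{du}\,\Ex\big(|\sqrt u+D|\;\big|\,R\big)
 =\frac{\mathrm{Prob}(|D|<\sqrt u\;|\,R)}{2\sqrt u},
\end{equation}
which is the mean of that density over $[-\sqrt u,\sqrt u]$, does not
increase with $u$. Equation (\ref{eq:F}) now proves the claim.

The tangent at $u=1/k$ provides constants with $F(a)\le b_0+b_1a^2$ for
all $a$, and $b_0+b_1/k=kC_k$. Hence, with $G^{(j)}$ the Gaussian vector
belonging to $H_j$,
\begin{equation}
 \sum_j\Ex\max_m\Big(\frac{\kappa_j}k+G^{(j)}_m\Big)^2
 =\sum_j\frac{r_j^2}kF\Big(\frac{\kappa_j}{r_j\sqrt k}\Big)
 \le\frac1k\sum_j\Big(b_0r_j^2+\frac{b_1}k\kappa_j^2\Big)=C_k ,
\end{equation}
where terms with $r_j=0$ are defined by continuity. Average
Eq.~(\ref{eq:sum}) over $\hat U$, and use the triangle inequality for
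the norm $(\sum_j\Ex\max_m|\cdot|^2)^{1/2}$ together with
Eq.~(\ref{eq:couple}). The result is
$\sqrt{\Pav}\le\sqrt{C_k}+(9k\sum_jr_j^2/d)^{1/2}$, which is
Eq.~(\ref{eq:main2}).

The variable $\bar g$ is centered and independent of the $g_m-\bar g$,
so Jensen's inequality gives $F(0)\le\mu_k$, and thus
$\sqrt{C_k}\le\sqrt{\mu_k/k}+1/k$. With Eq.~(\ref{eq:unbal}), this
proves the entry $2\ln k/k$ in Table~\ref{tab}.

\section*{Probing without a memory}

Let $\ket\Psi$ be a state of the system alone, completed to a basis by
states $\ket\alpha$, and let $p_m=\bra\Psi\Pim\ket\Psi$. Heterodyne
detection amounts to homodyne detection of the two channels
$\hat c_\alpha/\sqrt2$ and $i\hat c_\alpha/\sqrt2$. The solution of the
backward equation is again Eq.~(\ref{eq:E}), with
$\ket\Phi=\ket\Psi+\sum_\alpha w_\alpha\ket\alpha$, where the $w_\alpha$
are now complex normal with $\Ex|w_\alpha|^2=\lambda$. Equations
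(\ref{eq:joint}) and (\ref{eq:a}) hold with $a_m=\bra\Phi\Pim\ket\Psi$,
$|a_m|^2$ in place of $a_m^2$, and $z_m$ in place of $g_m$. For two
outcomes the densities differ by $\Re(a_+-a_-)$, whose variance is half
of that in Eq.~(\ref{eq:bias}). This gives
$\Pg\ge1/2+\sqrt{\lambda/4\pi}$. For $\lambda=1$ and $k$ outcomes, the
argument leading to Eq.~(\ref{eq:unbal}) applies with $\nu_k$ in place
of $\mu_k$.

For the converse, a state that is not entangled with the memory is a
mixture of product states. We may therefore take $\ket\Psi$ and
$\ket{\Phi_y}$ to be vectors of the system alone. Write
$\ket{\Phi_y}=\kappa_y^*\ket\Psi+r_y\sqrt{d-1}\,\ket{\chi_y}$, with
$r_y\ge0$ and a unit vector $\ket{\chi_y}$ orthogonal to $\ket\Psi$.
Completeness gives $\sum_y|\kappa_y|^2=\sum_yr_y^2=1$, and
\begin{equation}
\label{eq:amp}
 \bra{\Phi_y}\Pim\ket\Psi=\kappa_yp_m+r_y\sqrt{d-1}\,\bra{\chi_y}\Pim\ket\Psi .
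\end{equation}
The random measurement is invariant under unitaries that fix $\ket\Psi$.
In the Haar average we may thus replace $\ket{\chi_y}$ by an independent
uniformly random unit vector $\ket\chi$ orthogonal to $\ket\Psi$. The
Haar average also gives $\Ex\,p_m=1/k$ and
$\sum_m\mathrm{Var}\,p_m=(1-1/k)/(d+1)$. In passing, this proves the
bound $\Ex\max_mp_m\le1/k+1/\sqrt{d+1}$ for predictions by $\rho$ alone.

For $k=2$, the probabilities of $(+,y)$ and $(-,y)$ differ by
\begin{equation}
 |\kappa_y|^2s+r_y\sqrt{d-1}\,\Re\big(\kappa_y^*\bra\chi\hat S\ket\Psi\big)
 =|\kappa_y|^2s+|\kappa_y|r_y\sqrt{(d-1)(1-s^2)}\;\xi ,
\end{equation}
where $s=p_+-p_-$ and $\xi$ is one coordinate of a random unit vector in
$\mathbb R^{2d-2}$. A standard normal vector in this space has mean
length at least $\sqrt{2d-3}$, so $\Ex|\xi|\le\sqrt{2/[\pi(2d-3)]}$.
With $\Ex s^2=1/(d+1)$ and $\sum_y|\kappa_y|r_y\le1$, we obtain
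\begin{equation}
 2\Pav-1\le\frac1{\sqrt{d+1}}+\sqrt{\frac{2d-2}{\pi(2d-3)}}
 \;\longrightarrow\;\frac1{\sqrt\pi}\qquad(d\to\infty),
\end{equation}
which matches the heterodyne scheme.

For general $k$, the quantity $\Ex\max_m(d-1)|\bra\chi\Pim\ket\Psi|^2$
is unchanged if $\sqrt{d-1}\ket\chi$ is replaced by a standard complex
normal vector orthogonal to $\ket\Psi$, because the length and the
direction of such a vector are independent. By Jensen's inequality it
can only grow when an independent normal component along $\ket\Psi$ is
added. The amplitudes are then distributed as $\sqrt{p_m}\,z_m$, and
Eq.~(\ref{eq:amp}) gives
\begin{equation}
\label{eq:nomem}
 \sqrt{\Pav}\le\big(\Ex\max_mp_m|z_m|^2\big)^{1/2}+\big(\Ex\max_mp_m^2\big)^{1/2}.
\end{equation}
For fixed $k$ and $d\to\infty$, the right side tends to
$\sqrt{\nu_k/k}+1/k$. This proves the entry $\ln k/k$ in
Table~\ref{tab}.

\section*{Non-degenerate measurements}

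Let $k=d$, and let $\varepsilon_m,\varepsilon_m'$ be independent
exponential variables of mean one. For a random unit vector, the
populations of a basis are distributed as
$p_m=\varepsilon_m/\sum_n\varepsilon_n$, and these ratios are
independent of $\sum_n\varepsilon_n$. Hence $\Ex\max_mp_m=\nu_d/d$. This
is the optimum for $\rho$ alone, and it is attained for every basis by
preparing a known random pure state.

Without a memory, Eq.~(\ref{eq:nomem}) holds with
$\Ex\max_mp_m^2=O[(\ln d)^2/d^2]$ and
$\Ex\max_mp_m|z_m|^2=\Ex\max_m\varepsilon_m\varepsilon_m'/d$. The
heterodyne scheme with $\lambda=1$ and a known random $\ket\Psi$ obeys,
for every basis, the reverse inequality with the last term of
Eq.~(\ref{eq:nomem}) multiplied by $-\sqrt2$. For any integer $n\ge1$,
\begin{equation}
 \nu_d^2/4\le\Ex\max_m\varepsilon_m\varepsilon_m'\le\big[d\,(n!)^2\big]^{1/n}.
\end{equation}
The left inequality uses
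$\varepsilon_m\varepsilon_m'\ge\min(\varepsilon_m,\varepsilon_m')^2$,
where the minimum is exponential with mean $1/2$. The right one bounds
the maximum of the $n$th powers by their sum. For $n\simeq(\ln d)/2$,
Stirling's formula shows that both sides are asymptotic to
$(\ln d)^2/4$, as stated in Table~\ref{tab}.

With a memory we return to Eq.~(\ref{eq:sum}). If the traceless $H$ has
eigenvalues $h_i$, then $Z_m=\Tr(H\Pim)$ is distributed as
$\sum_ih_i\varepsilon_i/\sum_i\varepsilon_i$. The $l$th cumulant of the
numerator is $(l-1)!\sum_ih_i^l$. It vanishes for $l=1$ and has modulus
at most $(l-1)!\,\|H\|^l$ otherwise. The moments of the numerator are
therefore bounded by those of $\|H\|\varepsilon_1$. For even $n$,
independence and $\Ex(\sum_i\varepsilon_i)^n\ge d^n$ give
$\Ex Z_m^n\le n!\,\|H\|^n/d^n$, and so
$\Ex\max_mZ_m^2\le(d\,n!)^{2/n}\|H\|^2/d^2$. Since
$\sum_j\|H_j\|^2\le d$, choosing $n\simeq\ln d$ yields
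\begin{equation}
 \sqrt{\Pav}\le\frac1d+\frac{(d\,n!)^{1/n}}{\sqrt d}=[1+o(1)]\frac{\ln d}{\sqrt d}.
\end{equation}

To attain this value, take $\ket\Psi$ maximally entangled and
$E=\ket\Phi\bra\Phi$ with $\ket\Phi=(\id+\hat W)\ket\Psi$, where now
$\hat W=\sqrt{d+1}\,(d\ket\chi\bra\chi-\id)$ and $\ket\chi$ runs
uniformly over the unit vectors of the system. The coefficients
$w_\alpha=\sqrt{d+1}\bra\chi\hat\Lambda_\alpha\ket\chi$ have mean zero
and $\Ex(w_\alpha w_\beta)=\delta_{\alpha\beta}$. These effect matrices
thus average to $\id$ and define a measurement. Its amplitudes are
$a_m=1/d+\sqrt{d+1}\,(\bra\chi\Pim\ket\chi-1/d)$, so for every basis
\begin{equation}
 \sqrt\Pg\ge\Ex\max_ma_m\ge\frac{\sqrt{d+1}\,(\nu_d-1)}d=[1+o(1)]\frac{\ln d}{\sqrt d}.
\end{equation}
This completes Table~\ref{tab}.

\section*{Relation to classical random signs}

We finally prove Eq.~(\ref{eq:UR}). Any joint state with reduced state
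$\sigma$ arises from a purification $\ket\Psi$ by an operation on the
memory, which may be postponed until after $t$. We may therefore start
from $\ket\Psi$. We label each record by the list $x\in\{\pm1\}^n$ of
guesses to which it leads, and we write
$E_x=\hat V^\dagger\hat F_x\hat V$ with an isometry $\hat V$ and
orthogonal projectors $\hat F_x$ that sum to the identity. Define
$\hat X_i=\sum_xx_i\hat F_x$, $\ket\Omega=\hat V\ket\Psi$, and the unit
vectors
\begin{equation}
 \ket{u_i}=\hat X_i\ket\Omega,\qquad\ket{v_i}=\hat V\hat S_i\ket\Psi .
\end{equation}
Since
$\hat\Pi_+\rho\hat\Pi_+-\hat\Pi_-\rho\hat\Pi_-=(\hat S\rho+\rho\hat S)/2$,
the guess for $\hat S_i$ is correct with probability
$(1+\Re\langle u_i|v_i\rangle)/2=1-\|u_i-v_i\|^2/4$.

Let $\pi(x)=\bra\Psi E_x\ket\Psi$. The components of $\ket{u_i}$ and
$\ket{v_i}$ along $\ket\Omega$ are $\bar x_i$ and $s_i$. Collect the
remaining parts, multiplied by $\sqrt{q_i}$, as the columns of matrices
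$M_u$ and $M_v$. Then $M_u^\dagger M_u=B$, $M_v^\dagger M_v=A$, and
\begin{equation}
 4(1-\Pg)=\sum_iq_i(s_i-\bar x_i)^2+\Tr A+\Tr B-2\Re\,\Tr(M_u^\dagger M_v).
\end{equation}
As in Uhlmann's theorem \cite{Uhlmann}, the polar decompositions
$M_u=J_uB^{1/2}$ and $M_v=J_vA^{1/2}$ show that
$\Re\,\Tr(M_u^\dagger M_v)\le\Tr\sqrt{A^{1/2}BA^{1/2}}$. This is
Eq.~(\ref{eq:UR}).

Conversely, given any $\pi$, choose projectors $\hat F_x$ of
sufficiently large finite rank and a unit vector $\ket\Omega$ with
$\bra\Omega\hat F_x\ket\Omega=\pi(x)$. This fixes $M_u=J_uB^{1/2}$,
where $J_u$ can be taken to be an isometry from $\mathbb C^n$ into the
orthogonal complement of $\ket\Omega$. Choose a unitary $O$ with
$\Tr(B^{1/2}OA^{1/2})=\Tr\sqrt{A^{1/2}BA^{1/2}}$, and put
$M_v=J_uOA^{1/2}$. The vector $\ket\Omega$ and the columns of $M_v$ have
the same Gram matrix as $\ket\Psi$ and the vectors
$\sqrt{q_i}(\hat S_i-s_i)\ket\Psi$. An isometry $\hat V$ therefore maps
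the latter to the former. For the minimizing $\pi$, the measurement
$E_x=\hat V^\dagger\hat F_x\hat V$ attains equality in
Eq.~(\ref{eq:UR}), and for pure $\sigma$ it acts on the system alone. In
particular, all $n$ outcomes can be guessed without error exactly when
$\Tr(\sigma\hat S_i)$ and $\Tr(\sigma\hat S_i\hat S_j)$ are the first
and second moments of classical random signs.

\end{document}
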